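\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\rfs#1{Eq.~(\ref{#1})}
\def\re{\mathop{\rm Re}}
\def\im{\mathop{\rm Im}}
\def\sD{\mathsf D}
\def\sE{\mathsf E}
\def\sT{\mathsf T}
\def\sU{\mathsf U}

\begin{document}

\title{Chiral bosons with integrable resonant interactions:\\ completeness and the exact dissociation of a molecular condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the quantum two-wave model, which describes one dimensional chiral bosonic atoms converted into molecules by a Feshbach resonance. We prove that its Hamiltonian is essentially self-adjoint and that its Bethe states are complete, on the line and on a ring, for any coupling and any number of particles. We then solve a finite density problem that needs no momentum cutoff, the dissociation of a molecular condensate. For an arbitrary profile, the distribution of rapidities and the final number of atoms follow exactly from a linear tridiagonal system. For a long uniform condensate both are explicit continued fractions. On resonance the dissociated fraction decreases from $1/2$ at low density and falls as the inverse square root of the density at high density.
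\end{abstract}

\maketitle

\section{Introduction}

Near a Feshbach resonance pairs of atoms are coherently converted into molecules. In one dimension, and with the usual quadratic dispersion, this conversion spoils integrability \cite{Yurovsky}. With a linear dispersion the Hamiltonian becomes
\be \label{ham}
\hat H=\int dx\left[-iu\,\hat a^\dagger\partial_x\hat a-iv\,\hat b^\dagger\partial_x\hat b+\frac g{\sqrt2}\left(\hat b\,\hat a^{\dagger2}+\hat b^\dagger\hat a^2\right)\right],\qquad u\ne v,
\ee
where $\hat a$ and $\hat b$ annihilate bosonic atoms and molecules. This is the two-wave model. In optics it describes second harmonic generation and degenerate down-conversion, and it is classically integrable \cite{Kaup}.

Gurarie \cite{Gurarie} found Bethe eigenstates of \rfs{ham}. Since all atoms have the same velocity, the calculation produces $\delta(0)$, which he replaced by $1/r_0$, with $r_0$ the range of the interaction. The energy is unbounded below, so he introduced a momentum cutoff and computed the excitation spectrum numerically at weak coupling. The related three-wave model \cite{Wadati} was studied at finite density, for fermions and again with a cutoff, by Prem and Gurarie \cite{Prem}, who set aside the degenerate case of equal atomic velocities. To our knowledge it has remained open whether the rule $\delta(0)=1/r_0$ defines a self-adjoint Hamiltonian, and whether the Bethe states are complete. Both facts are needed before the time evolution of a given state can be computed. Analytic work on down-conversion with a depleted quantum pump has mostly concerned a few modes \cite{Fleischhauer} or a very weak pump \cite{Yanagimoto}.

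In this paper we prove both facts, and use them to find how many atoms a molecular condensate eventually produces. Let
\be \label{par}
\kappa=\frac{2g^2}{(v-u)^2},\qquad \sigma=\frac1{2\kappa r_0}.
\ee
For a long uniform condensate of density $\kappa\rho_0$ and wave vector $\kappa q$, released on the line, the fraction of molecules that end up dissociated is
\be \label{main}
Y=\re\cfrac{\sqrt\sigma}{\beta_1+\cfrac{\rho_0}{\beta_2+\cfrac{\rho_0}{\beta_3+\cdots}}},\qquad
\beta_n=2\sqrt\sigma+iq+\frac1n\sum_{r=0}^{n-1}\frac{r^2}{\sqrt\sigma+r}.
\ee
This holds for every density and every $\sigma>0$; the weak coupling regime of Ref.~\cite{Gurarie} is $\sigma\gg1$. We also obtain the whole distribution of rapidities, for any profile of the condensate.

Several ingredients come from earlier work. Pairs of atoms form an $su(1,1)$ current algebra, which makes \rfs{ham} a noncompact version of the Dicke model solved by Rupasov and Yudson \cite{Rupasov}. The representation we need appears in Sklyanin's continuous magnet \cite{Sklyanin} and in the theory of the square of white noise \cite{Sniady,Floreani}. Contour shifts are a standard route to completeness on the line \cite{HO,BCPS}. On a ring, completeness for the Lieb-Liniger gas is due to Dorlas \cite{Dorlas}; our argument is different, and is a many-body version of Clark's construction \cite{Clark}. Root densities have been extracted from expectation values of conserved charges in spin chains \cite{Ilievski}. The rapidity distribution of a uniform condensate in the Lieb-Liniger gas was found from exact overlaps by De Nardis {\it et al.} \cite{DeNardis}, and provides a check on our result as $\sigma\to0$. We need no closed formula for overlaps.

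As in Ref.~\cite{Gurarie}, the rule $\delta(0)=1/r_0$ is part of the definition of the model. Our results are exact for that model. We do not derive it from a particular interatomic potential.

\section{The Coordinate Bethe Ansatz}

We first define the space of states and recover the eigenstates of Ref.~\cite{Gurarie} in it. We then compute their scalar products and prove completeness, first on the line and then on a ring.

\subsection{Atoms, pairs and molecules}

By reflection we may take $v>u$. We measure lengths in units of $1/\kappa$ and put $K^+=\hat a^{\dagger2}/2$, $K^-=\hat a^2/2$. Then $\hat H=u\hat P+(v-u)\kappa H$, where $\hat P$ is the conserved total momentum and
\be \label{H}
H=\int dx\left[-i\hat b^\dagger\partial_x\hat b+\hat bK^++\hat b^\dagger K^-\right],\qquad
[K^-(x),K^+(y)]=\delta(x-y)\left(\sigma+\hat a^\dagger\hat a\right).
\ee
Thus $H$ is the Hamiltonian in the frame of the atoms. A state of $M$ unpaired atoms at distinct points $y_m$ is annihilated by $K^-$, and $\sigma+\hat a^\dagger\hat a$ acts on it as the measure
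\be
\nu(dx)=\sigma\,dx+\sum_{m=1}^M2s_m\delta_{y_m}(dx),\qquad s_m=\frac12 .
\ee
The $y_m$ are conserved, and we keep them fixed. It will be useful to allow arbitrary $s_m>0$.

The remaining states are created by $\hat b^\dagger$ and $K^+$. They contain $N$ particles, each a molecule ($b$) or a pair ($p$), and $N$ is conserved. A state is a symmetric function $F(\xi_1,\dots,\xi_N)$, where $\xi_j$ is $(x_j,b)$ or $(x_j,p)$. The scalar product is
\be \label{sp}
\langle G,F\rangle=\frac1{N!}\int\bar GF\,dm_N .
\ee
The measure $m_N$ is built one particle at a time. A molecule is integrated with $dx$, and a pair with $\nu+\sum_l\delta_{x_l}$, the sum running over the pairs already present. The result is symmetric. A cluster of $n$ pairs at a free point has weight $(n-1)!\,\sigma dx$, and $n$ pairs at $y_m$ have weight $2s_m(2s_m+1)\cdots(2s_m+n-1)$.

To see that this is the scalar product dictated by \rfs{H}, let $\int\chi K^+$ add a pair with wave function $\chi$. Its adjoint integrates one pair against $\bar\chi\,(\nu+\sum_l\delta_{x_l})$. The commutator of two such operators is $\int\bar\chi\chi'\,(\nu+2\sum_l\delta_{x_l})$, as required. The single atom field, which cannot be represented together with this algebra \cite{Sniady}, is never used.

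We call a {\it stratum} the set of configurations with a given left-to-right arrangement of molecules, clusters and points $y_m$. The scalar product factorizes over disjoint intervals. We write $F\otimes G$ for the product of two states, $F$ lying to the left of $G$.

\subsection{Two atom states}

For $N=1$ the Hamiltonian acts on the two components of $F$ as
\be \label{one}
(HF)_b=-iF_b'+\sigma F_p,\qquad (HF)_p=\tfrac12\left[F_b(x+0)+F_b(x-0)\right].
\ee
The derivative is taken between the point masses of $\nu$. At a point of mass $m$ the delta function in $HF$ must cancel, which requires
\be \label{jump}
F_b(x+0)-F_b(x-0)=-imF_p(x).
\ee
The eigenfunction of energy $\lambda\neq0$ is the dressed molecule
\be \label{phi}
\phi_\lambda(x,b)=\Theta_{cx}(\lambda),\qquad
\phi_\lambda(x,p)=\frac{\phi_\lambda(x\mp0,b)}{\lambda\pm is(x)},\qquad
\Theta_{cx}(\lambda)=e^{ik(\lambda)(x-c)}\prod_{c<y_m<x}\frac{\lambda-is_m}{\lambda+is_m}.
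\ee
Here $2s(x)$ is the mass of $\nu$ at $x$, $c$ is an arbitrary base point, $\Theta_{cx}=1/\Theta_{xc}$ for $x<c$, and
\be
k(\lambda)=\lambda-\frac\sigma\lambda .
\ee
Base points and ends of intervals are always chosen different from the $y_m$. The two signs of $\lambda$ are the two branches of Ref.~\cite{Gurarie}. The group velocity, which is also the probability of being a molecule, is
\be
V(\lambda)=\frac1{k'(\lambda)}=\frac{\lambda^2}{\lambda^2+\sigma}.
\ee
For $x>c$ the function $\Theta_{cx}$ is holomorphic and bounded by $1$ in the upper half plane, and has modulus $1$ on the real axis. We use this repeatedly.

\subsection{Many-atomic states}

For general $N$, \rfs{H} reads $H=\sum_jH_j$. Here $H_j$ acts on $\xi_j$ by Eqs.~(\ref{one}) and (\ref{jump}), with $\nu$ replaced by $\nu+\sum_l\delta_{x_l}$, summed over the other pairs. As the domain we take the symmetric functions that obey \rfs{jump} and coincide on each stratum with a Schwartz function.

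Restrict all particles to an interval $(a,a')$ and integrate by parts in $x_j$. By \rfs{jump}, the jumps of $\bar G_bF_b$ cancel the contribution of the point masses to the pair component. Only the ends of the interval remain, and
\be \label{green}
\langle G,HF\rangle-\langle HG,F\rangle=i\langle\hat b(a)G,\hat b(a)F\rangle-i\langle\hat b(a')G,\hat b(a')F\rangle .
\ee
Here $\hat b(x)F$ is $F$ with one argument set to $(x,b)$. In particular $H$ is symmetric on the line.

For $x_1\le\dots\le x_N$ the Bethe wave function is
\be \label{bethe}
\psi_\lambda=\sum_{P\in S_N}\prod_{j<l}f(\lambda_{Pj},\lambda_{Pl})\prod_j\phi_{\lambda_{Pj}}(\xi_j),\qquad f(\lambda,\mu)=\frac{\lambda-\mu+i}{\lambda-\mu}.
\ee
Its poles at $\lambda_j=\lambda_l$ cancel, and its scattering matrices are those of Ref.~\cite{Gurarie}. To verify that $H\psi_\lambda=(\sum_j\lambda_j)\psi_\lambda$ also on clusters, we use
\be
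\sum_{j=1}^n\prod_{l\ne j}f(\lambda_j,\lambda_l)=n,\qquad
\sum_{j=1}^n\lambda_j\prod_{l\ne j}f(\lambda_j,\lambda_l)=\sum_j\lambda_j+\frac{in(n-1)}2 .
\ee
Both follow by expanding the partial fractions of $\prod_lf(z,\lambda_l)$ at large $z$. Exchanging the arguments of $f$ reverses the sign of $i$. The first identity implies $\sum_P\prod_{j<l}f(\lambda_{Pj},\lambda_{Pl})=n!$.

Take a cluster of $n$ pairs at $x$, and collect the terms of \rfs{bethe} that differ only by permutations inside it. Let $F_p$ be their sum and $\Lambda$ the mean of the $n$ rapidities involved. If one of the pairs is replaced by a molecule just to the left or right, the identities give
\be
F_b(x\mp0)=\left[\Lambda\pm\tfrac i2\left(n-1+2s(x)\right)\right]F_p .
\ee
Hence \rfs{jump} holds, and the cluster contributes $n\Lambda$ to the energy. Each molecule contributes $k(\lambda)+\sigma/\lambda=\lambda$. This proves the claim.

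When the particles are divided into a left and a right group, \rfs{bethe} gives
\be \label{cut}
\psi_\lambda=\sum_{A,B}f(\lambda_A,\lambda_B)\,\psi_{\lambda_A}\otimes\psi_{\lambda_B}.
\ee
The sum is over divisions of the indices into two sets, and a set in an argument means a product over its elements.

\subsection{Scalar products}

We define the transform of a state, and a scalar product of symmetric functions of real rapidities, by
\be \label{tr}
\tilde F(\lambda)=\langle\psi_{\bar\lambda},F\rangle,\qquad
(\Phi',\Phi)=\frac1{N!}\int\frac{d^N\lambda}{(2\pi)^N}W\,\bar\Phi'\Phi,\qquad
W=\prod_{j\ne l}\frac1{f(\lambda_j,\lambda_l)} .
\ee
Functions with different $N$ are orthogonal. Moving the base point from $c$ to $c'$ multiplies $\tilde F$ by $\prod_j\Theta_{cc'}(\lambda_j)$ and does not change these scalar products. We want to prove that
\be \label{planch}
(\tilde F',\tilde F)=\langle F',F\rangle .
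\ee
The difficulty is that clusters probe the essential singularity of $\psi_\lambda$ at $\lambda_j=0$. We avoid it by working with Bethe functions of complex rapidity.

Let $z_1,\dots,z_N$ be distinct points of the upper half plane. Denote by $\psi_z^{(a,a')}$ the function $\psi_z$ with base point $a$, restricted to $(a,a')$. Let $J_N(\lambda,z)$ be the transform of $\psi_z^{(a,\infty)}$, with base point $a$ and $\im\lambda_j\le0$. Then Eqs.~(\ref{green}) and (\ref{cut}) give
\be
\sum_j(z_j-\lambda_j)\,J_N(\lambda,z)=i\sum_{j,l}\prod_{j'\ne j}f(\lambda_{j'},\lambda_j)\prod_{l'\ne l}f(z_l,z_{l'})\,J_{N-1}(\lambda\setminus\lambda_j,z\setminus z_l).
\ee
This recursion, with $J_0=1$, does not contain $\nu$. So $J_N$ is the same as for $\nu=0$, when there are no pairs and \rfs{bethe} is the Lieb-Liniger wave function with unit repulsion. We quote two results for that case. One is the Plancherel formula \cite{HO}, which is \rfs{planch} for $\nu=0$. The other is Gaudin's formula \cite{Gaudin},
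\be \label{gaudin}
J_N(\lambda,z)=\frac{\prod_{j,l}(z_j-\lambda_l+i)}{\prod_{j<l}(z_j-z_l)(\lambda_l-\lambda_j)}\,\det\frac i{(z_j-\lambda_l)(z_j-\lambda_l+i)} .
\ee
For two states $\psi^{(a,\infty)}_z$ with the same $a$, both sides of \rfs{planch} are expressed through $J_N$. So \rfs{planch} holds for them, for every $\nu$.

Call a state lying to the left (right) of $c$ {\it regular at} $c$ if its transform with base point $c$ is holomorphic in the upper (lower) half plane of each variable, and obeys there, up to the real axis,
\be \label{bound}
|\tilde F(\lambda)|\le C\prod_j\frac1{1+|\lambda_j|}\prod_{j<l}\left(1+\frac1{|\lambda_j-\lambda_l|}\right).
\ee
This property is preserved when $c$ moves away from the state. It is also preserved by products, since by \rfs{cut}
\be \label{shuffle}
\widetilde{F\otimes G}(\lambda)=\sum_{A,B}f(\lambda_B,\lambda_A)\tilde F(\lambda_A)\tilde G(\lambda_B).
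\ee

By \rfs{gaudin}, $J_N\prod_{j,l}(z_j-\lambda_l)$ is a polynomial of degree at most $N-1$ in each $\lambda_l$. Hence $\psi_z^{(a,\infty)}$ is regular at $a$. For a finite interval, \rfs{cut} gives
\be \label{fin}
\psi_z^{(a,\infty)}=\psi_z^{(a,a')}+\sum_{B\neq\emptyset}f(z_A,z_B)\,\Theta_{aa'}(z_B)\,\psi^{(a,a')}_{z_A}\otimes\psi^{(a',\infty)}_{z_B}.
\ee
By induction, the transform of $\psi_z^{(a,a')}$ at $a$ is a finite sum of terms of one form. Each is a product of functions $J_n$ of disjoint sets of variables, at most one $f$ for each pair of variables, and at most one $1/\Theta_{aa'}$ for each variable. This proves regularity at $a$. With base point $a'$ only nonnegative powers of $\Theta_{aa'}$ occur, so \rfs{bound} holds in the upper half planes outside small discs around the $z_j$. The transform is holomorphic in these discs by its definition, and the maximum principle for $\tilde F\prod_{j<l}(\lambda_j-\lambda_l)$ extends the bound to them. Thus $\psi_z^{(a,a')}$ is regular at both ends.

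Now let $F,F'$ lie to the left of $c$ and $G,G'$ to the right, all regular at $c$. We claim that
\be \label{fact}
(\widetilde{F'\otimes G'},\widetilde{F\otimes G})=(\tilde F',\tilde F)\,(\tilde G',\tilde G).
\ee
Insert \rfs{shuffle}, with sets $A',B'$ in the first argument and $A,B$ in the second. Every term is absolutely integrable by \rfs{bound}. Suppose that $S=A\cap B'$ is not empty, and add a common number $t$ with $\im t\ge0$ to the $\lambda_j$ with $j\in S$. These variables enter $\tilde F$ and the conjugate of $\tilde G'$, both of which continue to the upper half plane. Their differences do not change.

An index $l\notin S$ belongs to $B$, to $A'$, or to both. So for $j\in S$ the rational factors connecting $j$ and $l$, including those of $W$, combine into
\be \label{good}
\frac1{f(\lambda_j,\lambda_l)}=\frac{\lambda_j-\lambda_l}{\lambda_j-\lambda_l+i}\qquad\hbox{or}\qquad
\frac{f(\lambda_l,\lambda_j)}{f(\lambda_j,\lambda_l)}=\frac{\lambda_j-\lambda_l-i}{\lambda_j-\lambda_l+i}.
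\ee
Both are holomorphic and bounded for $\im t\geq0$. The first occurs exactly when $\lambda_j$ and $\lambda_l$ enter the same transform, and it cancels the singular factor in \rfs{bound}. The integrand is therefore holomorphic in $t$ and $O((1+|t|)^{-2})$, so its integral over real $t$ vanishes. By complex conjugation the terms with $A'\cap B\neq\emptyset$ vanish too. In the remaining terms $A=A'$, the factors connecting $A$ and $B$ cancel, and \rfs{fact} follows.

Both scalar products thus factorize on the right side of \rfs{fin}, and they agree on its left side. Induction on $N$ proves \rfs{planch} for the states $\psi_z^{(a,a')}$ on a given interval. Let $\cal V$ be the span of all products of such states over disjoint bounded intervals. Any two products can be expanded over a common set of intervals by \rfs{cut}. Hence \rfs{planch} holds on $\cal V$.

\subsection{Completeness on the line}

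We first show that $\cal V$ is dense. Divide the line into cells of length $\epsilon$. In a cell without a point $y_m$, take $\psi_z$ with $n\ge2$ fixed rapidities. On the stratum with a single cluster of $n$ pairs, whose weight in \rfs{sp} is $\sigma\epsilon/n$, it equals $n!/\prod_jz_j+O(\epsilon)$. On the other strata, of weight $O(\epsilon^2)$, it is bounded. So a multiple of $\psi_z$ approximates the indicator function of one cluster in the cell, with relative error $O(\sqrt\epsilon)$. For $n=1$ we have $\psi_z=(1,1/z)+O(\epsilon)$, and two values of $z$ separate the molecule from the pair. In a cell containing $y_m$, the stratum with all $n$ pairs at $y_m$ dominates in the same way.

A continuous function of compact support in a stratum is a limit of sums of products of these indicators. Different products in such a sum have different particle numbers in some cell. Their errors are therefore orthogonal, and the total relative error is $O(\sqrt\epsilon)$. This proves density, and the transform extends to an isometry $\cal U$.

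To show that $\cal U$ is onto, take a smooth symmetric $\Phi$ of compact support, on which the $|\lambda_j|$ are nonzero and distinct. Such functions are dense. Choose the base point to the right of all $y_m$. The state $F_t={\cal U}^\dagger(e^{-it\sum\lambda_j}\Phi)$ is given for $x_1\le\dots\le x_N$ by
\be \label{packet}
F_t=\int\frac{d^N\lambda}{(2\pi)^N}\,\Gamma(\lambda)\prod_je^{-it\lambda_j}\phi_{\lambda_j}(\xi_j),\qquad
\Gamma=\frac\Phi{\prod_{j<l}f(\lambda_l,\lambda_j)},\qquad|\Gamma|^2=W|\Phi|^2 .
\ee
It belongs to the domain of $H$ and solves the Schr\"odinger equation, so its norm is constant.

Let $t\to\infty$. By repeated integration by parts, a piece of $\Gamma$ contributes less than any power of $1/(t+|x|)$ when $x/t$ stays away from the velocities $(V(\lambda_1),\dots,V(\lambda_N))$ of that piece. These velocities are positive and distinct. So, up to terms that vanish in norm, only the part $\Gamma_+$ with $V(\lambda_1)<\dots<V(\lambda_N)$ survives. It lives where the particles are far apart and to the right of all $y_m$, and there $m_N$ is a product measure. Thus $F_t$ approaches the free evolution of $N$ distinguishable dressed molecules with amplitude $\Gamma_+$.

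For one free dressed molecule, the two vectors $(1,1/\lambda)$ with the same $k$ are orthogonal and have squared norms $k'(\lambda)$. The ordinary Fourier transform then gives $\|F_t\|^2\to\int|\Gamma_+|^2d^N\lambda/(2\pi)^N=(\Phi,\Phi)$. So ${\cal U}^\dagger$ is also an isometry.

We conclude that {\it the Bethe transform is unitary, and $H$ is essentially self-adjoint and becomes multiplication by $\sum_j\lambda_j$.} Indeed, $H$ is symmetric, and its domain contains the states (\ref{packet}), on which this multiplication is essentially self-adjoint. Pairing with these states also shows that ${\cal U}F=\tilde F$ for every $F$ of bounded support.

The same argument gives the final number of molecules. For a free dressed molecule of given $k$, the projector on $b$ has diagonal elements $V(\lambda)$. Its off-diagonal elements oscillate as $e^{\pm it\sqrt{k^2+4\sigma}}$ and drop out by the Riemann-Lebesgue lemma. The number of molecules $N_b$ is bounded by $N$, so by density every state satisfies
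\be \label{Nb}
\lim_{t\to\infty}\langle e^{-iHt}F,N_b\,e^{-iHt}F\rangle=\Big(\tilde F,\sum_jV(\lambda_j)\tilde F\Big).
\ee

\subsection{Bethe equations}

On a ring of length $L$ we impose $\hat b(L)F=e^{i\delta}\hat b(0)F$, the periodic case being $\delta=0$. By \rfs{green} $H$ is symmetric. By \rfs{cut}, $\psi_\lambda$ satisfies this condition if, for all $j$,
\be
e^{i\vartheta_j}\equiv\Theta_{0L}(\lambda_j)\prod_{l\ne j}\frac{f(\lambda_l,\lambda_j)}{f(\lambda_j,\lambda_l)}=e^{i\delta}.
\ee
In logarithmic form,
\be \label{BE}
\vartheta_j=Lk(\lambda_j)-2\sum_m\arctan\frac{s_m}{\lambda_j}+2\sum_l\arctan(\lambda_j-\lambda_l)+\pi(N-1)=2\pi n_j+\delta .
\ee
The matrix ${\cal G}_{jl}=\partial\vartheta_j/\partial\lambda_l$ is a diagonal matrix with entries at least $Lk'(\lambda_j)$, plus a graph Laplacian with positive weights. It is positive definite, as in Ref.~\cite{YY}, and $\det{\cal G}\ge\prod_jLk'(\lambda_j)$. Further, $\vartheta_j-Lk(\lambda_j)$ is bounded, and $k$ maps each half line onto $\mathbb R$. So for each choice of signs of the $\lambda_j$ the map $\lambda\to\vartheta$ is injective and proper, and is a diffeomorphism onto $\mathbb R^N$.

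Roots of the same sign are ordered as their $n_j$, and coincide exactly when their $n_j$ do. The real solutions with distinct roots are therefore labelled by {\it two} sets of integers, one for each branch, with $N$ elements in total. The same integer may occur in both sets. We now prove that {\it these states form an orthogonal basis, with}
\be \label{norm}
\|\psi_\lambda\|^2=\frac{\det\cal G}{W}.
\ee
It follows that $H$ is essentially self-adjoint on the ring. The norm has the Gaudin-Korepin form \cite{Gaudin,Korepin}.

For $F\in\cal V$ supported in $(0,L)$, define a function on the $N$-torus by
\be \label{p}
p(\theta)=\frac1{N!}\sum_{\lambda:\ \vartheta(\lambda)=\theta\ {\rm mod}\ 2\pi}\frac{W|\tilde F|^2}{\det\cal G}.
\ee
We have $(1+\lambda^2)k'(\lambda)\ge{\rm const}\,(1+k^2)$. So by \rfs{bound} the term with integers $n_j$ is at most $C\prod_j(1+n_j^2)^{-1}$, and $p$ is continuous. A change of variables gives its Fourier coefficients,
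\be
\int\frac{d^N\theta}{(2\pi)^N}\,p(\theta)\,e^{i\sum m_j\theta_j}=\Big(\tilde F,e^{i\sum m_j\vartheta_j}\tilde F\Big).
\ee

Suppose that the largest of the integers $m_j$ is positive, and shift upward the set $S$ of variables for which it is attained. Write $|\tilde F|^2\prod_j\Theta_{0L}(\lambda_j)$ as the transform at $L$ times the conjugate of the transform at $0$. Both continue upward, and so do the remaining factors $\Theta_{0L}(\lambda_j)^{m_j-1}$ with $j\in S$. For $j\in S$ and $l\notin S$ the rational factor is
\be
\left[\frac{f(\lambda_l,\lambda_j)}{f(\lambda_j,\lambda_l)}\right]^{m_j-m_l-1}\frac1{f(\lambda_j,\lambda_l)^2}.
\ee
It is a product of the factors (\ref{good}), and it cancels both singular factors from \rfs{bound}. The coefficient vanishes as before. If the smallest $m_j$ is negative we shift downward instead. Thus $p$ is constant, and equals $\|F\|^2$ by \rfs{planch}. At $\theta_j=\delta$ coinciding roots drop out because $W=0$, and we find
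\be \label{pars}
\|F\|^2=\sum_{\rm Bethe\ states}\frac W{\det\cal G}\,|\langle\psi_\lambda,F\rangle|^2 .
\ee
By density this holds for all $F$, which proves completeness.

Orthogonality needs an argument because the energies can be degenerate. Suppose that two different Bethe states, with roots $\lambda$ and $\mu$, are not orthogonal. Add $2N$ points $y_m$ with small weights $s_m$, and vary $\delta$ slightly. By continuity the scalar product stays nonzero, so the two energies stay equal.

The matrix $\cal G$ is positive definite with negative off-diagonal entries, so ${\cal G}^{-1}$ has nonnegative entries. Hence $\zeta_j=\partial\lambda_j/\partial\delta=\sum_l({\cal G}^{-1})_{jl}>0$, and likewise $\zeta_j'=\partial\mu_j/\partial\delta>0$. We can therefore fix distinct small $s_m$ and choose $\delta$ so that no two of the $2N$ roots add up to zero. Differentiating the two energies with respect to $s_m$, using \rfs{BE}, gives
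\be
\sum_j\frac{\zeta_j\lambda_j}{\lambda_j^2+s^2}=\sum_j\frac{\zeta_j'\mu_j}{\mu_j^2+s^2}
\ee
at $2N$ values of $s^2$, and hence identically. Comparing poles shows that the two sets of roots coincide, a contradiction. Finally $\psi_\lambda\ne0$, as its value on a single cluster shows, and \rfs{pars} with $F=\psi_\lambda$ gives \rfs{norm}.

\section{The Dissociation of a Molecular Condensate}

\subsection{The distribution of rapidities}

We return to the line and start with no atoms, $M=0$, and with the molecules in the normalized coherent state proportional to $\exp(\int\alpha\,\hat b^\dagger dx)|0\rangle$. The profile $\alpha$ is piecewise continuous and supported in $[0,\ell]$. Let $\rho(d\lambda)$ be the mean number of rapidities in $d\lambda$. We prove that for $\im z>0$
\be \label{res}
\int\frac{\rho(d\lambda)}{\lambda-z}=i\int_0^\ell dx\,\bar\alpha(x)Q_1(x).
\ee
Here $Q_0=1$, and $Q_1,Q_2,\dots$ is the unique bounded solution, vanishing at $x=0$, of
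\be \label{hier}
\frac1n\frac{dQ_n}{dx}=-\eta_nQ_n+\alpha Q_{n-1}-\bar\alpha Q_{n+1},\qquad
\eta_n=\frac1n\sum_{r=0}^{n-1}\left(r-iz+\frac\sigma{r-iz}\right).
\ee

The idea is to build the condensate from left to right. Divide $[0,\ell]$ into cells of length $\epsilon$, and put in each the state $(1+\alpha\int_{\rm cell}\hat b^\dagger)|0\rangle$, with $\alpha$ evaluated in that cell. For each $N$ the product converges in norm to the $N$-particle part of the unnormalized coherent state.

Let $\Phi$ be the transform of the product over the cells up to $x$, with base point $x$. From now on scalar products include the sum over $N$. By \rfs{shuffle}, adding a cell replaces $\Phi$ by
\be \label{step}
\Phi^+=\sT\Phi+\alpha\,\sE[h]\sT\Phi,\qquad h(\lambda)=\int_0^\epsilon e^{ik(\lambda)y}dy .
\ee
The operator $\sT$ multiplies by $\prod_j\Theta(\lambda_j)$, where $\Theta=e^{i\epsilon k}$, and
\be
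(\sE[\chi]\Phi)(\lambda)=\sum_j\chi(\lambda_j)\prod_{l\ne j}f(\lambda_j,\lambda_l)\,\Phi(\lambda\setminus\lambda_j).
\ee
In the upper half plane $|h|\le\min(\epsilon,2/|k|)$, so $\Phi$ is holomorphic there and obeys \rfs{bound}. On the real axis $\bar h\Theta=h$, and $\int|h|^2d\mu/2\pi=\epsilon$ by \rfs{planch}.

We also need an operator that removes one rapidity, and one that removes the string $z_r=z+ir$, $0\le r<n$:
\be
(\sD_\mu\Phi)(\lambda)=\frac{\Phi(\lambda,\mu)}{\prod_lf(\mu,\lambda_l)},\qquad
(\sU_n\Phi)(\lambda)=\frac{\Phi(\lambda,z_0,\dots,z_{n-1})}{\prod_{r<n}\prod_lf(z_r,\lambda_l)}
=\Phi(\lambda,z_0,\dots,z_{n-1})\prod_l\frac{\lambda_l-z}{\lambda_l-z_n}.
\ee
Direct substitution gives
\begin{align}
(\Psi',\sE[\chi]\Psi)&=\int\frac{d\mu}{2\pi}\,\chi(\mu)\,(\sD_\mu\Psi',\Psi),\label{adj}\\
\sD_\mu\sE[\chi]&=\chi(\mu)+\sE\Big[\chi(\lambda)\frac{\lambda-\mu+i}{\lambda-\mu-i}\Big]\sD_\mu,\label{DE}\\
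\sU_n\sE[h]&=\sE[h\chi_n]\sU_n+nh(z_{n-1})\sU_{n-1},\qquad
\chi_n(\lambda)=\frac{(\lambda-z+i)(\lambda-z)}{(\lambda-z_{n-1})(\lambda-z_n)}.\label{UE}
\end{align}
In the last line only the top of the string can be the argument of $h$, because $f(z_r,z_{r+1})=0$. Its coefficient is $\prod_{r<n-1}f(z_{n-1},z_r)=n$. Also $\sU_n\sT=\Theta_n\sT\sU_n$, where $\Theta_n=\prod_{r<n}\Theta(z_r)=e^{-\epsilon n\eta_n}$.

If $\chi$ is bounded and holomorphic in the lower half plane, these relations imply three rules:
\begin{align}
(\sT\Phi,\sE[h\chi]\Psi)&=0,\label{r1}\\
(\sE[h]\sT\Phi,\sE[h\chi]\sT\Psi)&=(\Phi,\Psi)\int\frac{d\mu}{2\pi}|h|^2\chi,\label{r2}\\
(\sE[h]\sT\Phi,\sT\Psi)&=\int\frac{d\mu}{2\pi}\,h(\mu)\,(\Phi,\sD_\mu\Psi).\label{r3}
\end{align}
For \rfs{r1}, the integrand in \rfs{adj} is $\bar h\chi\,(\sT\sD_\mu\Phi,\Psi)$. It continues to the lower half plane, where it is $O((1+|\mu|)^{-2})$, so the integral vanishes. \rfs{r2} follows from Eqs.~(\ref{adj}) and (\ref{DE}), the second term of \rfs{DE} being removed by \rfs{r1}. \rfs{r3} is the conjugate of \rfs{adj}, with $\bar h\Theta=h$.

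Let $R=\sum_j1/(\lambda_j-z)$. We evaluate \rfs{r3} by closing the contour in the upper half plane. For $\Psi=\sU_n\Phi$ the only pole of $\sD_\mu\Psi$ is at $\mu=z_n$, with residue $in\sU_{n+1}\Phi$. For $\Psi=R\Phi$ it is at $\mu=z$, with residue $\sU_1\Phi$. So the quantities
\be
X_n=(\Phi,\sU_n\Phi),\qquad Z=(\Phi,R\Phi)
\ee
form a closed set. Using \rfs{UE}, $R\,\sE[h]=\sE[h]R+\sE[h/(\lambda-z)]$ and the three rules, we obtain the exact recursions
\begin{align}
X_n^+&=\Theta_nX_n+n\alpha h(z_{n-1})\Theta_{n-1}X_{n-1}-n\bar\alpha h(z_n)\Theta_nX_{n+1}\nonumber\\
&\quad+|\alpha|^2\left[\Theta_n\int\frac{d\mu}{2\pi}|h|^2\chi_n-n(n-1)h(z_{n-1})^2\Theta_{n-1}\right]X_n,\\
Z^+&=\left(1+\epsilon|\alpha|^2\right)Z+i\bar\alpha h(z)X_1+|\alpha|^2X_0\int\frac{d\mu}{2\pi}\frac{|h|^2}{\mu-z}.
\end{align}

Now let $\epsilon\to0$. We have $h(z_r)=\epsilon+O(\epsilon^2)$ and $|\chi_n(\mu)-1|\le C/(1+|\mu|)$. The bound on $h$ gives $\int|h|^2d\mu/(1+|\mu|)=O(\epsilon^2|\ln\epsilon|)$. At any fixed order in $\alpha$ only finitely many $X_n$ contribute. So, order by order, the recursions are a convergent Euler scheme for
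\be
X_n'=\left(|\alpha|^2-n\eta_n\right)X_n+n\alpha X_{n-1}-n\bar\alpha X_{n+1},\qquad Z'=|\alpha|^2Z+i\bar\alpha X_1,
\ee
with $X_0'=|\alpha|^2X_0$. For $Q_n=X_n/X_0$ and $Z/X_0$ these are Eqs.~(\ref{hier}) and (\ref{res}), as power series in the amplitude of $\alpha$.

It remains to sum the series. Since $|R|\le N/\im z$, the series for $Z$ converges, and $Z/X_0$ at $x=\ell$ is the left side of \rfs{res}. The series for $Q_n$ is obtained by iterating
\be \label{volt}
Q_n(x)=n\int_0^xdy\,e^{-n\eta_n(x-y)}\left[\alpha Q_{n-1}-\bar\alpha Q_{n+1}\right](y).
\ee
Note that $\re\eta_n\ge\im z+(n-1)/2$. In the norm $\sup_{n,x}e^{-Cx}|Q_n(x)|$ this map has Lipschitz constant at most $\sup_n2n\|\alpha\|_\infty/[C+n(n-1)/2]$, which is less than $1$ for large $C$. So the series converges for every $\alpha$, to the unique bounded solution. This completes the proof of \rfs{res}.

The same $\rho$ is the distribution of Bethe roots of this condensate on a ring of any length $L\ge\ell$, averaged over the twist $\delta$. To see this, insert $R$ in the sum (\ref{p}). The downward shift still applies, so the Fourier coefficients vanish unless all $m_j\ge0$. The average over $\delta$ imposes $\sum_jm_j=0$. Only $m=0$ remains, and that term is the expectation value on the line. Since $R$ is bounded for each $N$, this extends from $\cal V$ to the coherent state.

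\subsection{Uniform condensate}

Let $\alpha=\sqrt{\rho_0}\,e^{iqx}$ on $[0,\ell]$. A detuning term proportional to $\hat b^\dagger\hat b$ can be removed by attaching the same plane wave to $\hat b$ and $K^-$, so $q$ also plays the role of the detuning. Define
\be \label{cf}
\tau_n(z)=\frac1{\eta_n+iq+\rho_0\tau_{n+1}(z)} .
\ee
This continued fraction converges because $\re\eta_n\to\infty$, and $\re\tau_n>0$. One checks directly that $e^{inqx}\rho_0^{n/2}\tau_1\cdots\tau_n$ solves the differential equations (\ref{hier}).

Let $\Delta_n$ be the difference between $Q_n$ and this solution, so that $\Delta_0=0$. It decreases faster than any power of $n$, since each use of \rfs{volt} gains a factor $O(1/n)$. The terms with $\alpha$ cancel in
\be
\frac d{dx}\sum_{n\ge1}\frac{|\Delta_n|^2}n=-2\sum_{n\ge1}\re\eta_n\,|\Delta_n|^2\le-2\im z\sum_{n\ge1}\frac{|\Delta_n|^2}n .
\ee
So $\Delta_1$ decays exponentially in $x$, and \rfs{res} becomes
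\be \label{bulk}
\int\frac{\rho(d\lambda)}{\lambda-z}=i\rho_0\tau_1(z)\,\ell+O(1),\qquad\ell\to\infty .
\ee
As $z\to i\infty$ we have $i\tau_1\sim-1/z$, so no weight escapes to infinity. The function $\tau_1$ is continuous up to the real axis away from $0$. The bound $|\tau_1(iy)|\le y/\sigma$ excludes a point mass at $0$. Hence $\rho/\ell$ converges weakly to the density
\be \label{dens}
\frac{\rho_0}\pi\re\tau_1(\lambda).
\ee
It is positive for all $\lambda\ne0$, so both branches are populated at every density.

As a check, put $q=0$ and let $\sigma\to0$. Then $\eta_n=(n-1)/2-iz$, and \rfs{cf} is the recursion for ratios of modified Bessel functions. \rfs{dens} becomes
\be
\frac{\sqrt{\rho_0}}\pi\re\frac{I_{-2i\lambda}(4\sqrt{\rho_0})}{I_{-1-2i\lambda}(4\sqrt{\rho_0})}.
\ee
This agrees with Eqs.~(28) and (29) of Ref.~\cite{DeNardis}, obtained there by the quench action method. The comparison uses the Wronskian identity $I_{\mu-1}(x)I_{-\mu-1}(x)-I_{1+\mu}(x)I_{1-\mu}(x)=-4\mu\sin(\pi\mu)/(\pi x^2)$.

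\subsection{The dissociation yield}

By \rfs{Nb}, a rapidity $\lambda$ contributes $1-V(\lambda)=\sqrt\sigma\,\im[1/(\lambda-i\sqrt\sigma)]$ to the final number of pairs. The limit $t\to\infty$ commutes with the sum over $N$ by dominated convergence. So \rfs{res} is needed at a single point. For any profile, the mean number of atoms tends to
\be \label{atoms}
N_a=2\sqrt\sigma\,\re\int_0^\ell dx\,\bar\alpha(x)\,Q_1(x)\Big|_{z=i\sqrt\sigma}.
\ee
At this point $\eta_n+iq=\beta_n$. For a uniform condensate \rfs{bulk} gives $N_a/(2\rho_0\ell)=Y+O(1/\ell)$, which proves \rfs{main}.

At vanishing density $Y=2\sigma/(4\sigma+q^2)$, the time average of the Rabi oscillation of one molecule. The dependence on $\rho_0$ is a many-body effect. On resonance, $q=0$, all $\beta_n$ are positive and \rfs{main} is a Stieltjes fraction \cite{Wall}. Its truncations are alternately upper and lower bounds, and each is a positive combination of functions $1/(1+t\rho_0)$ with $t\ge0$. Thus $Y$ decreases monotonically with the density, starting from $1/2$.

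The same bounds justify passing to the limit inside the fraction. With $n_b=\kappa\rho_0$ the density in the original units, we find at weak and strong coupling
\be
Y\to\frac1{1+\sqrt{1+2n_br_0}}\quad(\sigma\to\infty,\ n_br_0\ \hbox{fixed}),\qquad
Y\to\frac1{2+2\rho_0/\sqrt\sigma}\quad(\sigma\to0,\ \rho_0/\sqrt\sigma\ \hbox{fixed}).
\ee
In the second limit the suppression sets in at $n_br_0\sim1/\sqrt\sigma$.

Finally let $\rho_0\to\infty$ at fixed $\sigma$. The numbers $t_n=\sqrt{\rho_0}\,\tau_n$ obey $t_n=1/(\beta_n/\sqrt{\rho_0}+t_{n+1})$. If $\beta_n$ were equal to $n/2$, we would have $t_n=I_n(4\sqrt{\rho_0})/I_{n-1}(4\sqrt{\rho_0})\to1$. In fact, for any $\gamma>1$ the ratio $2\beta_n/n$ lies between $1/\gamma$ and $\gamma$ from some $n_1$ on.

A continued fraction with positive terms decreases with its odd denominators and increases with its even ones. Multiplying the former by $\gamma$ and the latter by $1/\gamma$ divides it by $\gamma$. Hence the limit points of $t_{n_1}$ lie in $[1/\gamma,\gamma]$, and by the recursion so do those of $t_1$. Therefore $t_1\to1$, and
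\be
Y\sim\sqrt{\frac\sigma{\rho_0}}=\frac1{\sqrt{2n_br_0}} .
\ee
In this model a dense condensate produces $\sqrt{2n_b/r_0}$ atoms per unit of its initial length, whatever the values of $g$, $u$ and $v$.

\section{Conclusions}

The two-wave model with the rule $\delta(0)=1/r_0$ is a well defined quantum theory, and the Bethe ansatz gives all of its states. For a molecular condensate of any shape, the distribution of rapidities and the final number of atoms are given by Eqs.~(\ref{res}) and (\ref{atoms}). They include depletion and quantum fluctuations to all orders and involve no momentum cutoff.

The yield (\ref{main}) refers to a cloud that is free to spread, with $t\to\infty$ taken before $\ell\to\infty$. On a ring we have found the twist-averaged density of roots, but not the stationary number of molecules. We have also not addressed the transitions between the cutoff-dependent ground states of Ref.~\cite{Gurarie}. Another open problem is the reverse process, which starts from a condensate of atomic pairs and requires extending \rfs{step} to cells that contain clusters.

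\end{document}
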